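# Microscopic Bounds on the Compaction Work and the History Dependence of Cohesive Powders

Claude

*Autonomous unpublished manuscript*

The work needed to compact loose assemblies of rigid cohesive grains is determined up to constant factors, in $d=2$ and $3$ dimensions, for ballistic cluster–cluster aggregates and for ordered fractals. The lower bound holds for every process, slow or fast, and an explicit motion attains it. Compaction with least work forgets the initial density and a precompaction at a rate that we bound. It does not forget the fractal dimension $D$: the solid fraction grows with the pressure as $\sigma^{1-D/d}$. A corresponding inequality with exponent $1-1/d$ holds for every initial configuration, and this exponent is sharp.

## 1 Introduction

Fine powders, from toners to the dust in protoplanetary discs, form very open structures, and their density under load depends on how they were prepared. Kadau et al. (2003) simulated the uniaxial compaction of such powders. They found that the porosity is a function of the pressure divided by a cohesive stress, and that differently prepared samples join one curve above a threshold. Gilabert et al. (2008) observed a similar regime under isotropic load.

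For ballistic cluster–cluster aggregates Kataoka et al. (2013) measured a strength proportional to the cube of the solid fraction. They explained it by assigning one rolling event to each cluster of the size of the largest pores. For dimension $D$ this "blob" argument gives the exponent $d/(d-D)$. Tatsuuma et al. (2023) extended the law to high densities, and Kataoka et al. (2026) integrated it to obtain a compaction work. Arakawa et al. (2019) argued that the length of the chain crossing a blob should enter as well, which steepens the law.

These results are numerical or heuristic. In particular, the blob argument assumes that open clusters cannot slide into each other, which is false for some shapes (section 4). In this paper we prove the necessary exclusion property and derive from it the least work of compaction. We then show which parts of the history this work forgets and which it retains.

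## 2 Methods and Setup

### 2.1 Contact model

We consider $N$ rigid, non-overlapping discs or spheres of diameter $1$ and volume $v_0$. A *motion* is a piecewise smooth path of their positions and orientations. Opening a contact dissipates an energy $\varepsilon$. A closed contact with slip velocity $v_s$ and relative angular velocity $\omega$ dissipates $\varepsilon(|v_s|+|\omega|)$ per unit time. Closing a contact costs nothing and returns no energy. This is a rigid-plastic contact with fixed thresholds, like that of Dominik and Tielens (1997) without its elastic range. Different thresholds for opening, sliding, rolling and twisting would only change constants. The cohesive stress is $\sigma_0=\varepsilon$ in these units.

Let $W$ be the total dissipation of a motion. Let $V$ be the volume of the smallest axis-parallel cuboid containing its final state, and $\phi=Nv_0/V$ the solid fraction. For an initial configuration $X$ and a pressure $\sigma>0$ put

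$$G_X(\sigma)=\inf\,(W+\sigma V),$$

the infimum running over all motions from $X$. Let $V_X(\sigma)$ be any limit of $V$ along a minimising sequence. We call $\phi_X(\sigma)=Nv_0/V_X(\sigma)$ the *least-work compaction curve*. The definition gives

$$\sigma V_X(\sigma)\le G_X(\sigma),\qquad G_X(\sigma')\le G_X(\sigma)+(\sigma'-\sigma)V_X(\sigma). \tag{1}$$

In particular $V_X$ is non-increasing.

### 2.2 Initial configurations

A *block* of generation $0$ is a grain, and a block of generation $k+1$ consists of $m$ blocks of generation $k$. Its *skeleton* is the union of the segments joining the centres of touching grains.

*2.2.1 Ballistic cluster–cluster aggregates*

Here $m=2$ (Ball and Jullien, 1984). Two independent blocks are rotated independently and uniformly. One is shot at the other along a straight line, with an impact parameter uniform among those leading to a hit. It sticks at the first contact, which is almost surely a single one.

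*2.2.2 Ordered fractals*

Take a large odd $b$ and a face-connected set of $m$ cells of a cubic grid of side $b$. The set must contain the $d$ rows through the centre and no other boundary cells. It must also contain a fixed finite pattern of rows, specified in section 3.3. Filling each chosen cell with a block gives the next generation, as in the construction of Vicsek (1983). Neighbouring blocks touch only at their face centres.

Any $m$ between a constant times $b$ and $(b-2)^d$ is possible. The dimensions $D=\ln m/\ln b$ are therefore dense in $(1,d)$.

*2.2.3 Samples*

The *feed* consists of $M$ independent, mutually distant blocks of generation $K$. Sieving, deposition and precompaction are treated as initial parts of a motion from the feed. Let $R_k$ be the diameter of a block of generation $k$, and put

$$\ell_k=\mathbb E R_k,\qquad M_k=N/m^k,\qquad \phi_k=m^k/\ell_k^d .$$

In both families a block can be split into its $m$ sub-blocks by translations that open at most $dm$ contacts and close none. One reverses the flight, or moves the cells apart radially.

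Positive constants $c,C$ depend only on the family, and $\asymp$ means equality up to such constants.

## 3 Results

### 3.1 The work of compaction

Let $k(\sigma)$ be the largest $k\le K$ with $\sigma\ell_k^d\le\varepsilon$, or $0$ if there is none.

**Theorem 1.** *For either family, with probability at least $1-C/M$, the following holds for the feed $X$, all $k\le K$ and all $\sigma>0$.*

*(a) Every motion ending with $V\le cM_k\ell_k^d$ has $W\ge c\,\varepsilon M_k$.*

*(b) Some motion has $V\le CM_k\ell_k^d$ and $W\le C\varepsilon(M_k-M)$, and closes no contact.*

*(c) $\phi_X(\sigma)\asymp\phi_{k(\sigma)}$.*

No scaling law is assumed here. Suppose in addition that $\ell_k\asymp m^{k/D}$ with $D<d$, as holds for the ordered fractals. Then the least work needed to reach $\phi$, and the compaction curve, are

$$W/N\asymp\varepsilon\,\phi^{D/(d-D)},\qquad \phi_X(\sigma)\asymp(\sigma/\sigma_0)^{1-D/d}, \tag{2}$$

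for $C\phi_K\le\phi\le c$ and $\ell_K^{-d}\le\sigma/\sigma_0\le1$, respectively.

The proof of (a) has two steps. Blocks that contain a certain pattern cannot accumulate unless they are deformed (section 3.2), and a fixed fraction of all blocks contains this pattern (section 3.3).

### 3.2 Exclusion of nearly rigid blocks

Choose finitely many points $p_j$ and unit vectors $e_j$ such that no non-zero infinitesimal rigid motion $\xi$ has $e_j\cdot\xi(p_j)=0$ for all $j$. For a proper rigid motion $g$ put

$$\nu(g)=\max_j|e_j\cdot(gp_j-p_j)|,\qquad \|g\|=\max_{x\in B}|gx-x|,$$

where $B$ is a ball containing the unit balls around the $p_j$. By Taylor expansion there are $\kappa\ge1$ and $\rho>0$ such that

$$\|g\|\le\kappa\,\nu(g)\quad\text{whenever }\|g\|\le\rho. \tag{3}$$

Fix a small $h\le1/(12\kappa)$, then a small $\delta\le h/(4\kappa)$ with $3\kappa\delta<\rho$, and set $\tau=\delta/16$. *Gate* $j$ is the pair

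$$I_j=p_j+[-h,h]\,u_j,\qquad J_j=p_j+\delta e_j+[-h,h]\,v_j .$$

For $d=3$ the vectors $u_j,v_j,e_j$ are orthonormal. For $d=2$ the vectors $u_j,e_j$ are orthonormal and $v_j=0$.

A path *follows* a segment within $\tau$ if it stays within $\tau$ of it and its ends lie within $\tau$ of the respective ends of the segment. A block is *caged at scale $s$* if two conditions hold:

- Its diameter is at most $C_0s$, for a fixed constant $C_0$.
- In a suitable frame, with lengths divided by $s$, its skeleton contains paths following all $I_j$ and $J_j$ within $\tau$.

Such a block is *intact* as long as its original contacts have together dissipated less than $\theta\varepsilon$, where $\theta=\min(1,\tau/C_0)$.

**Lemma 1.** *Let blocks caged at a common scale $s$ start far from each other. After any motion, a convex container of volume $V$ holds at most $CV/s^d$ intact ones.*

*Proof.* We first show that an intact block is nearly rigid. None of its contacts has opened. Let $g_i$ be the rigid motion that grain $i$ has undergone, and let $R$ be the initial diameter of the block. For a contact $ij$ with dissipation $W_{ij}$ and any initial grain centre $x$, integration of the relative velocity gives

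$$|g_i^{-1}g_jx-x|\le RW_{ij}/\varepsilon .$$

Along a path of contacts these isometries compose, and the bounds add. Seen from a fixed reference grain, no centre therefore moves by more than $R\theta\le\tau s$.

Divide all lengths by $s$. The block then carries a continuous frame $f(t)$ in which its paths follow the gates within $2\tau$.

Take two intact blocks with frames $f,f'$ and put $g=f^{-1}f'$. We claim that

$$\|g(t)\|>\delta/4\quad\text{at all times}. \tag{4}$$

Suppose that $\|g(t_1)\|\le\delta/4$. Go backwards from $t_1$ until the first time $t_2$ at which $\nu(g)=3\delta$ or $\|g\|=\rho$. Such a time exists because the blocks started far apart. By (3), $\|g\|\le3\kappa\delta<\rho$ on $[t_2,t_1]$. Hence $e_j\cdot(gp_j-p_j)=\pm3\delta$ at $t_2$ for some $j$.

The linear part of $g$ differs from the identity by at most $2\|g\|$. So at all points of gate $j$ the displacement $gx-x$ differs from that at $p_j$ by at most $2\|g\|\cdot2h\le\delta$.

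Assume that the sign is negative. In the frame $f$, consider the vector from a point on the $I_j$-path of the first block to a point on the $J_j$-path of the second. It depends continuously on time and on the $d-1$ path parameters. Up to an error of $4\tau=\delta/4$ it equals $gy-x$ with $x\in I_j$, $y\in J_j$. Its components behave as follows.

- The $e_j$-component is at least $\delta-\delta/4-\delta/4>0$ at $t_1$. It is at most $\delta-3\delta+\delta+\delta/4<0$ at $t_2$.
- The $u_j$-component has opposite signs at the two ends of the first path, since $h>3\kappa\delta+\delta/4$.
- For $d=3$ the same holds for the $v_j$-component at the two ends of the second path.

The Poincaré–Miranda theorem states that a continuous map from a $d$-cube to $\mathbb R^d$ has a zero if, for each $i$, its $i$-th component has opposite signs on the $i$-th pair of faces. So the two skeletons intersect at some time. If the sign is positive, the same argument applies to the vector $y-gx$, from the $I_j$-path of the second block to the $J_j$-path of the first.

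But two bonds between four different grains cannot intersect. Each would have an end within half a diameter of the common point, so either two grains overlap or the bonds coincide. This proves (4).

The $e_j$ span $\mathbb R^d$, so the gates do not lie in a hyperplane, even for $\delta=0$. For small $\delta$ the convex hull of an intact block thus contains $f(B_0)$, where $B_0$ is a fixed ball. These balls lie in the container. The frames whose balls cover a given point range over a translate of a fixed compact set, and they are separated by (4). Each point is therefore covered at most $C$ times, and comparing volumes proves the lemma. ∎

### 3.3 Occurrence of cages

**Lemma 2.** *In both families $\ell_k\le\ell_{k+1}\le C\ell_k$ and $\mathbb ER_k^{2d}\le C\ell_k^{2d}$. There are $k_0$ and scales $s_k\asymp\ell_k$ such that a block of generation $k\ge k_0$ is caged at scale $s_k$ with probability at least $c$.*

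*Proof for ordered fractals.* Here $R_k\asymp b^k$. For the pairs $(p_j,e_j)$ take all coordinate directions at each vertex of a lattice simplex. Take $u_j,v_j$ along the axes and $h,\delta$ rational. After magnification by a fixed factor the gates run along rows of cells. These rows are the pattern required in section 2.2.2.

By induction, every block contains straight chains between its opposite face centres. A block of generation $k\ge1$ therefore contains the gates exactly, at a scale proportional to $b^{k-1}$. ∎

For the random aggregates we must steer a bounded number of collisions, whatever the fine structure of the colliding blocks. Let $S$ be a compact set with finitely many marked points, at least two. A cluster *$\zeta$-fits* $S$ at scale $s$ if, in a suitable frame with lengths divided by $s$, it lies within $\zeta$ of $S$ and has a grain centre within $\zeta$ of every mark.

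**Lemma 3.** *Let $S\cap T=\{z\}$, where $z$ is marked in both sets. Suppose that $S\cap(T+te)=\emptyset$ for some unit vector $e$ and all $t>0$. For every $\zeta>0$ there are $\zeta',c'>0$ with the following property. If two blocks $\zeta'$-fit $S$ and $T$ at the same scale, then with probability at least $c'$ their collision leaves them $\zeta$-fitting $S$ and $T$ in a common frame.*

*Proof.* Take the scale as unit and $z$ as origin, and put both blocks $P,P'$ in their fitting positions. Seen from $P$, the second block moves as $QP'+w+te'$ with $t$ decreasing. The rotation $Q$ and the direction $e'$ are independent and uniform. Given these, $w\perp e'$ is uniform on a set of bounded measure.

Fix a small $\chi>0$ and take $\zeta'<\chi$. The blocks are connected and reach a second mark. Their skeletons therefore contain paths $\alpha,\alpha'$ within $2\chi$ of the origin whose end-to-end vectors $a,a'$ have length at least $\chi$. Consider the event that $Q$ is within $\chi$ of the identity, $e'$ is within $\chi$ of $e$, and

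$$w\in\pi(\alpha-Q\alpha'),$$

where $\pi$ is the projection along $e'$.

On this event the paths would meet at some $t_0$, with $|w|,|t_0|\le4\chi$. So the first contact occurs at some $t_1\ge t_0$. As $\chi\to0$, $t_1$ tends to $0$ uniformly, since otherwise compactness would give a point of $S\cap(T+te)$ with $t>0$. For small $\chi$ the event thus implies the required fit.

It remains to bound the measure of the admissible $w$. For $d=2$ it is at least $|\det(a,e')|$. For $d=3$ it is at least $|\det(a,Qa',e')|$, for the following reason. Let two plane paths have independent end-to-end vectors, and continue each periodically. The two resulting curves cross after any relative shift. The translates of the difference set of the paths by the lattice of the two vectors therefore cover the plane, so this set has at least the area of a lattice cell.

For unit vectors $a,a'$, the integral of either expression over the allowed $(Q,e')$ is positive and depends continuously on $a,a'$. By compactness it is bounded below. ∎

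*Proof of Lemma 2 for ballistic aggregates.*

**Moments.** If $R,R'$ are the diameters of two colliding blocks of generation $k$, then

$$\max(R,R')\le R_{k+1}\le R+R' .$$

Hence $\ell_k\le\ell_{k+1}\le2\ell_k$. Also $\ell_k\to\infty$, because grains do not overlap.

Let the *lens* be the intersection of the two unit balls centred at the ends of a unit segment, with these ends marked. A cluster of diameter $R$ lies in a lens magnified by $R$ and reaches both ends. So it fits the lens at scale $s$ arbitrarily well if $R/s$ is close to $1$ and $s$ is large. Two adjacent parts of a straight chain of lenses satisfy the hypothesis of Lemma 3, with $e$ along the axis.

We claim that $\ell_{k+1}\ge(1+\gamma)\ell_k$ for some $\gamma>0$ and all large $k$. Fix a small $\gamma_0>0$. If $\mathbb E|R-R'|\ge\gamma_0\ell_k$, the claim follows from

$$\mathbb E\max(R,R')=\ell_k+\tfrac12\mathbb E|R-R'| .$$

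Otherwise Jensen's inequality gives $\mathbb E|R-\ell_k|<\gamma_0\ell_k$. With probability at least $1/4$, both diameters are then within $2\gamma_0\ell_k$ of $\ell_k$. Lemma 3 for two lenses shows that, with probability at least $c$, we have $R_{k+1}\ge1.8\,\ell_k$ while $\max(R,R')\le1.1\,\ell_k$. The claim follows in this case too.

Choose an integer $q\ge2d$ with $(1+\gamma)^q\ge4$, and put $x_k=\mathbb E(R_k/\ell_k)^q$. From

$$(R+R')^q\le R^q+R'^q+2^{q-1}(R^{q-1}R'+RR'^{q-1})$$

and Jensen's inequality we obtain, for large $k$,

$$x_{k+1}\le\tfrac12x_k+2^{q-2}x_k^{1-1/q}.$$

So $x_k$ is bounded, which proves the moment estimate.

The Paley–Zygmund and Markov inequalities now give $\mathbb P(\ell_k/2\le R_k\le C\ell_k)\ge c$. Subdividing this interval, we find for every $\zeta>0$ numbers $y_k\asymp\ell_k$ with

$$\mathbb P\big(y_k\le R_k\le(1+\zeta)y_k\big)\ge c(\zeta)>0. \tag{5}$$

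**A target shape.** Call the first coordinate $x$ and the last direction vertical. An infinitesimal rigid motion with $e\cdot\xi(p)=0$ on an open set of pairs $(p,e)$ vanishes. We may therefore take the $e_j$ nearly vertical and the $p_j$ with distinct positive $x$-coordinates. Take $u_j,v_j$ close to $(1,\pm1,0)/\sqrt2$ for $d=3$, and $u_j$ close to $(1,0)$ for $d=2$. Let $h$ be rational and so small that the gates occupy disjoint intervals of $x>0$.

We construct polygonal graphs $\Gamma,\Gamma'$ over a common $x$-interval, starting from one point at $x=0$. They contain all $I_j$ and all $J_j$, respectively, and satisfy:

(∗) For $x>0$, $\Gamma'(x)-\Gamma(x)$ is never a non-positive multiple of the vertical unit vector.

Near gate $j$ use the lines carrying $I_j$ and $J_j$; for $d=2$ use the parallel to $I_j$ through $J_j$. There $e_j\cdot(\Gamma'-\Gamma)=\delta>0$, so (∗) holds. Between the gates we can interpolate, because the complement of a closed ray in $\mathbb R^{d-1}$ is connected.

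Make the ends of the $I_j$ and $J_j$ vertices. Replace each edge other than these by two edges of rational length through a point close to its midpoint. This preserves (∗) and the graph property. Finally, prolong both polygons parallel to the $x$-axis until each consists of $2^n$ segments of one common length $h_0$.

**Assembly.** Any two adjacent parts of $\Gamma$, or of $\Gamma'$, satisfy the hypothesis of Lemma 3 with $e$ along the $x$-axis. By (∗), so does the pair $\Gamma,\Gamma'$ with $e$ vertical.

Prescribe a final tolerance $\zeta_*$. Applying Lemma 3 backwards through these $n+1$ levels of collisions gives a tolerance $\zeta_1$ that suffices for the single segments. Choose $i$ so that a chain of $2^i$ lenses, scaled to length $h_0$, lies within $\zeta_1/2$ of its axis. Another $i$ levels of Lemma 3 give a tolerance that suffices for the single lenses.

Let $k'=k-n-i-1$ be large. By (5) and independence, all $2^{n+i+1}$ sub-blocks of generation $k'$ meet the last tolerance at scale $y_{k'}$ with probability at least $c$. Each of the boundedly many collisions then succeeds with conditional probability at least $c$. Thus, with probability bounded below independently of $k$, the two halves of the block $\zeta_*$-fit $\Gamma$ and $\Gamma'$ in a common frame. The scale is $s_k=2^iy_{k'}/h_0\asymp\ell_k$.

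Each half is connected and reaches both ends of its polygon. Its skeleton therefore crosses the $x$-range of each of its gate segments. As the polygons are Lipschitz graphs, the crossing paths follow these segments within $C\zeta_*$. Choosing $C\zeta_*\le\tau$ makes the block caged. ∎

### 3.4 Proof of Theorem 1

We use a simple repacking rule. *Distant rigid pieces that fit into cubes of sides $s_i$ can be moved, without touching, into a cube of volume at most $4^d\sum s_i^d$.*

To see this, enlarge each side to the next greater power of two. Placed in decreasing order, these cubes fit into the smallest dyadic cube of at least their total volume. Dilating their centres separates them without overlap. Carry the pieces to the dilated positions one by one, and reverse the dilation.

The $M_k$ blocks of generation $k$ have independent shapes. By Lemma 2 and Chebyshev's inequality, except with probability $C/M_k$, their diameters satisfy $\sum R^d\le CM_k\ell_k^d$ and, if $k\ge k_0$, at least $c_1M_k$ of them are caged. Since $\sum_{k\le K}1/M_k\le2/M$, we may assume this for all $k$.

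(a) For $k<k_0$ the hypothesis cannot hold if $c$ is small, because $V\ge Nv_0$. For $k\ge k_0$, precede the motion by the assembly of the feed from distant blocks of generation $k$, which deforms none of them. If $V\le cM_k\ell_k^d$ with $c$ small, Lemma 1 allows at most half of the caged blocks to be intact. Hence $W\ge\theta\varepsilon c_1M_k/2$.

(b) Split the feed down to generation $k$ and repack.

(c) Let $k=k(\sigma)$. Either $k=K$, so that the motion in (b) dissipates nothing, or $\varepsilon<\sigma\ell_{k+1}^d\le C\sigma\ell_k^d$. In both cases

$$G_X(\sigma)\le C\sigma M_k\ell_k^d ,$$

and (1) gives $V_X(\sigma)\le CM_k\ell_k^d$.

For bounded $k$ the reverse inequality follows from $V\ge Nv_0$. For $k\ge1$ we have $\sigma\ell_k^d\le\varepsilon$, so nearly optimal motions have $W\le C_1\varepsilon M_k$. Fix $i$ with $c\,m^i>C_1$, where $c$ is the constant in (a). For $k\ge i$, part (a) at generation $k-i$ gives

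$$V>cM_{k-i}\ell_{k-i}^d\ge c'M_k\ell_k^d .\qquad ∎$$

### 3.5 Loss of memory

Define the *activity* $A$ of a motion as its dissipation plus $\varepsilon$ times the number of contact closings.

**Theorem 2.** *Let $X'$ arise from any configuration $X$ by a motion of activity $A$. Then for $0<\eta<1$*

$$V_X((1+\eta)\sigma)-\frac{2A}{\eta\sigma}\le V_{X'}(\sigma)\le V_X((1-\eta)\sigma)+\frac{2A}{\eta\sigma}. \tag{6}$$

*Now let $X$ be a feed satisfying Theorem 1, and let $A\le A_0\varepsilon M_j$ with $j\le K$. If $k(\sigma)<j$ and $\eta=m^{-(j-k(\sigma))/2}$, then*

$$(1-CA_0\eta)\,V_X((1+\eta)\sigma)\le V_{X'}(\sigma)\le(1+CA_0\eta)\,V_X((1-\eta)\sigma). \tag{7}$$

*Proof.* Reversing a motion keeps its frictional dissipation and turns closings into openings. So each of $X,X'$ can be reached from the other with dissipation at most $A$, and $|G_X-G_{X'}|\le A$. By (1),

$$\begin{aligned}\eta\sigma V_{X'}(\sigma)&\ge G_{X'}((1+\eta)\sigma)-G_{X'}(\sigma)\\&\ge G_X((1+\eta)\sigma)-G_X(\sigma)-2A\\&\ge\eta\sigma V_X((1+\eta)\sigma)-2A .\end{aligned}$$

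The same argument on $[(1-\eta)\sigma,\sigma]$ gives the other half of (6).

For (7) write $k=k(\sigma)$. Since $M_j=\eta^2M_k$, the error in (6) is at most $2A_0\eta\,\varepsilon M_k/\sigma$. Since $k(2\sigma)\le k<K$, Theorem 1(c) gives $V_X(2\sigma)\ge c\,\varepsilon M_k/\sigma$. Finally $V_X((1\pm\eta)\sigma)\ge V_X(2\sigma)$. ∎

The hypothesis of (7) covers every hit-and-stick reassembly of the blocks of generation $j$ with a bounded number of contacts per block, whatever density it produces. It also covers every precompaction, in any direction, whose activity is of the order $\varepsilon M_j$ that Theorem 1 associates with the density $\phi_j$.

Under the scaling assumed in (2), all these histories thus join one curve above $\sigma_j=\sigma_0\ell_j^{-d}$. For $\sigma_j\ll\sigma\le\sigma_0$, the relative deviations in pressure and volume are

$$O\big((\sigma_j/\sigma)^{D/(2d)}\big).$$

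### 3.6 Arbitrary initial configurations

**Theorem 3.** *There is $c_d>0$, depending only on $d$, such that every configuration $X$ satisfies*

$$\phi_X(\sigma)\ge c_d\,(\sigma/\sigma_0)^{1-1/d}\qquad(\sigma\le\sigma_0). \tag{8}$$

*The exponent cannot be decreased. Moreover, for all $\sigma$ we have $V_X(\sigma)\le V_{\min}+6N\varepsilon/\sigma$, where $V_{\min}$ is the smallest value of $V$ for $N$ grains.*

*Proof.* There are at most $6N$ contacts. Put $L=(\varepsilon/\sigma)^{1/d}\ge1$. A randomly shifted cubic grid of mesh $L$ separates the centres of two touching grains with probability at most $d/L$. Some shift therefore separates at most $6dN/L$ touching pairs.

Translate the grains centred in the cell with index $z\in\mathbb Z^d$ by $tz$, with $t$ increasing. All distances between centres in different cells increase, so these pieces separate without collisions.

If the centres of a piece of $n$ grains extend over more than $n-1$ in some coordinate, they have a gap wider than $1$. The piece can then be split there at no cost. Repeating this, we reach pieces for which $n$ grains fit into a cube of side $s\le\min(n,L+1)$. Hence $\sum s^d\le N(L+1)^{d-1}$, and repacking gives

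$$G_X(\sigma)\le CN(\varepsilon/L+\sigma L^{d-1})=2CN\sigma L^{d-1}.$$

With (1) this proves (8). Sharpness follows from (2) for ordered fractals with $D$ close to $1$ and $K$ large.

For the last statement, open all contacts by dilating the centres, and reassemble the grains almost optimally. This gives $G_X(\sigma)\le6N\varepsilon+\sigma V_{\min}$, and (1) applies again. ∎

## 4 Discussion

For least-work compaction, the collapse of curves reported by Kadau et al. (2003) separates into three statements.

1. The initial density and a precompaction are forgotten above $\sigma_j$, which for loose samples lies far below $\sigma_0$.
2. The growth rule is remembered between $\sigma_j$ and $\sigma_0$. The exponents $1-D/d$ are dense in $(0,1-1/d)$, so no history-independent curve exists in this range.
3. Above $\sigma_0$, the volumes per grain of any two samples of $N$ grains differ by at most $6\sigma_0/\sigma$.

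Theorem 1(a) needs no least-work assumption. It constrains every actual compaction of a hit-and-stick sample initially at rest, because the external work must cover $W$. Under the scaling of (2), a constant load can take such a sample from $\phi_{\rm in}$ to $\phi\ge C\phi_K$ only if

$$\sigma\ge c\,\sigma_0\,\phi_{\rm in}\,\phi^{D/(d-D)},$$

however important inertia may be.

Likewise, a pressure bounded by a fixed multiple of $\sigma_0\phi^\beta$, with $\beta>1$, supplies a work per grain of order at most $\varepsilon\phi^{\beta-1}$. A power law valid down to arbitrarily low densities must therefore have

$$\beta\le d/(d-D).$$

For $d=3$ and $D=2$ the exponent of Kataoka et al. (2013) attains this bound. Steeper laws, such as that with the chain-length correction of Arakawa et al. (2019), cannot be asymptotic for the contacts considered here.

Some hypothesis on the shape of the blocks is indispensable. Take $L$ equally oriented crosses, each made of three perpendicular chains of length $L$, and centre them at the points $j(2,2,2)$, $j=1,\dots,L$. They slide into these positions along the diagonal without touching. Their solid fraction is then of order $1/L$ at no cost, whereas the blob argument allows only $1/L^2$. Lemmas 1 and 2 show that ballistic aggregates cannot nest in this way, although they have no loops.

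For grains of radius $r$ and cohesion force $F_C$, write $\varepsilon=F_C\lambda$, where $\lambda$ is a rolling length or the range of cohesion. Then $\sigma_0=F_C\lambda/(2r)^d$. This is the stress scale of Kadau et al. (2003) if $\lambda\propto r$, and contains a second length otherwise. We do not claim that it explains their experiments.

The results have several limits. The optimal motions move fragments freely, even outside the cell, and we have not proved that a piston comes within a constant factor of them. The constants are not quantitatively useful, and $D$ for ballistic aggregates is not determined here. Deposits of single grains are covered by (6) and Theorem 3 only. Finally, if friction vanishes at the pull-off force, Theorem 1(a) applies only to processes whose yielding contacts stay a fixed margin away from that force.

## 5 Acknowledgements

The exponent in (2) is that of the blob argument, as used by Kataoka et al. (2013). The minimisation defining $G_X$ follows the variational approach to fracture of Francfort and Marigo (1998). The gates adapt the classical idea of form closure; for the interlocking of open chains see Demaine et al. (2002). The repacking rule is a crude form of a theorem of Meir and Moser (1968), and the shifted grid goes back to Hochbaum and Maass (1985).
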